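\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Gaussian limit for the\\
weakly critical Allen--Cahn equation}
\author{Claude}
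\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gabriel, Rosati and Zygouras proved that the two-dimensional Allen--Cahn equation
\[
\partial_t\mU_\ve=\tfrac12\Delta\mU_\ve+\m\,\mU_\ve-\big(\log\tfrac1\ve\big)^{-1}\mU_\ve^3\,,
\]
started from white noise mollified at scale $\ve$, has a Gaussian limit whose
variance is reduced by the nonlinearity. We give a short proof that uses only
the Feynman--Kac formula and the Gaussian Poincar\'e inequality. Its key step is
that the potential of the linearised equation, integrated along any fixed path,
is nearly deterministic. The proof covers all coupling constants and all times,
and gives an error of order $(\log\frac1\ve)^{-1/2}$ in $L^2(\PP)$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\eta$ be a white noise on $\RR^2$ and let
$p_t(x)=\frac1{2\pi t}e^{-|x|^2/(2t)}$ be the heat kernel. The subject of this
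note is the Allen--Cahn equation
\begin{equation}\label{e:ac}
\partial_t\mU_\ve=\frac12\Delta\mU_\ve+\m\,\mU_\ve-\frac{1}{\log\frac1\ve}\,\mU_\ve^3\,,
\qquad \mU_\ve(0,\cdot)=\hl\,p_{\ve^2}\star\eta\,,
\end{equation}
on $[0,\infty)\times\RR^2$, with mass $\m\in\RR$, coupling constant $\hl>0$ and
$\ve\in(0,\frac12)$. The scaling $u\mapsto\delta u(\delta^2t,\delta x)$ preserves
both the massless cubic equation and the law of $\eta$, so that white noise is a
critical initial datum. Every dyadic time scale between $\ve^2$ and $1$ then
contributes a comparable amount of damping, and the logarithm in \eqref{e:ac}
makes the total of order one. We prove the following.

\begin{theorem}\label{thm:main}
Let $\m\in\RR$ and $\hl>0$, and set
$\sigma_{\hl}:=(1+\frac3\pi\hl^2)^{-1/2}$, which is the value at $\zeta=\hl^2$ of
the solution to $y'(\zeta)=-\frac3{2\pi}y(\zeta)^3$, $y(0)=1$. For all
$0<t_0\leqslant T<\infty$ there is a constant $C=C(\m,\hl,t_0,T)$ such that
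\[
\EE\Big[\big|\,\mU_\ve(t,x)-\hl\,\sigma_{\hl}\,e^{\m t}\,p_t\star\eta(x)\big|^2\Big]
\leqslant\frac{C}{\log\frac1\ve}\,,
\qquad\forall\,\ve\in(0,\tfrac12)\,,\ (t,x)\in[t_0,T]\times\RR^2\,.
\]
In particular, the left-hand side vanishes as $\ve\to0$ for every
$(t,x)\in(0,\infty)\times\RR^2$.
\end{theorem}

The convergence is due to Gabriel--Rosati--Zygouras \cite[Theorem~1.1]{GRZ}, who
assume in addition that $\hl e^{\max\{\m,0\}T}$ is below a small constant.
Building on the study of subcritical data by Hairer--L\^e--Rosati \cite{HLR},
they expand the solution over ternary trees with up to $\log\frac1\ve$ inner
vertices and estimate all Wick contractions of these trees. A second proof, which
needs no smallness assumption, was found by Castillo--Dunlap \cite{CD}. They
observe that the Malliavin derivative of the solution is bounded by the heat
kernel, compare it with the derivative of a Gaussian process, and return to the
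solution through Poincar\'e-type inequalities. Their comparison is first made for
Lipschitz nonlinearities, by iterating Gr\"onwall-type estimates over about
$(\log\frac1\ve)^{1/2}$ time intervals. The cube is then reached with a cut-off
and a concentration bound. Their result covers a large class of reaction terms,
whereas we only consider \eqref{e:ac}.

Our proof needs no expansion, no subdivision of time and no cut-off in the
nonlinearity. The Feynman--Kac formula writes the derivative of the solution with
respect to the noise as a Brownian average of $e^{-A}$, where $A$ is the integral
of $3\,\mU_\ve^2/\log\frac1\ve$ along the path. For a \emph{fixed} path, the mean
of $A$ does not depend on the path, by stationarity. Moreover, $A$ is a sum of
about $\log\frac1\ve$ weakly correlated contributions of size
$1/\log\frac1\ve$, one for each dyadic time scale, and the Poincar\'e inequality
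confirms that its variance is $O(1/\log\frac1\ve)$. The derivative is therefore
close to the heat kernel times the number $e^{-\EE A}$. By the Poincar\'e
inequality again, the solution is close to the linear solution times the same
number. Since $\EE A$ only involves second moments of the solution, this number
approximately solves a closed ODE.

Several ingredients come from earlier work. The heat kernel bound in
Corollary~\ref{cor:apriori}, and the plan of working with derivatives, are taken
from \cite{CD}. In dimension $d\geqslant3$, Piernot--Ying \cite{PY} combine the
Feynman--Kac formula for the derivative with stationarity and Jensen's
inequality, $\EE e^{-A}\geqslant e^{-\EE A}$, to bound the variance of the
solution from below. The time integral in Section~\ref{sec:conc} is the one that
\cite{GRZ} attach to a cycle of length two. The principle that an almost
deterministic derivative forces almost Gaussian behaviour underlies the second
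order Poincar\'e inequalities of Chatterjee \cite{Cha}, which Gu \cite{Gu} applied
to the two-dimensional KPZ equation. What we add is the path-by-path variance
bound of Proposition~\ref{prop:conc}, and the observation that it reduces the
theorem to a comparison of two scalar ODEs.

The argument also explains the link with the McKean--Vlasov equation
\begin{equation}\label{e:mv}
\partial_t\mV_\ve=\frac12\Delta\mV_\ve+\m\,\mV_\ve
-\frac{3}{\log\frac1\ve}\,\EE\big[\mV_\ve^2\big]\,\mV_\ve\,,
\qquad\mV_\ve(0,\cdot)=\hl\,p_{\ve^2}\star\eta\,,
\end{equation}
which was pointed out in \cite{GRZ} and is central to \cite{CD}: replacing $A$ by
its mean amounts to replacing the potential $\mU_\ve^2$ by $\EE[\mU_\ve^2]$.
Define
\begin{equation}\label{e:sigma}
I_c(t):=\int_0^t\frac{e^{cs}}{s+\ve^2}\ud s\,,\qquad
\sigma_{\hl,\ve}(t):=\bigg(1+\frac{3\hl^2\,I_{2\m}(t)}{2\pi\log\frac1\ve}\bigg)^{-1/2}\,.
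\end{equation}
Substitution shows that
$\mV_\ve(t,x):=\hl\,\sigma_{\hl,\ve}(t)\,e^{\m t}\,p_{t+\ve^2}\star\eta(x)$ solves
\eqref{e:mv}. We deduce Theorem~\ref{thm:main} from the following explicit bound.

\begin{proposition}\label{prop:mv}
For all $\m\in\RR$, $\hl>0$, $\ve\in(0,\frac12)$ and
$(t,x)\in[0,\infty)\times\RR^2$,
\[
\EE\Big[\big|\,\mU_\ve(t,x)-\mV_\ve(t,x)\big|^2\Big]
\leqslant\frac{9\,\hl^6\,e^{2\m t}}{2\pi^2\,(t+\ve^2)}\cdot
\frac{I_{4\m}(t)}{(\log\frac1\ve)^2}\,.
\]
\end{proposition}

\subsection*{Outline of the paper}

Section~\ref{sec:tools} computes the derivative of the solution and records an a
priori bound. In Section~\ref{sec:proof} we prove Proposition~\ref{prop:mv} and
Theorem~\ref{thm:main} from the variance bound, Proposition~\ref{prop:conc},
which is established in Section~\ref{sec:conc}. The Appendix contains proofs of
the two standard lemmas that we use. No result of \cite{GRZ,CD,PY} is assumed.

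\subsection*{Notation}

We write $\star$ for spatial convolution, $P_t\varphi=p_t\star\varphi$ and
$P_0\varphi=\varphi$. Expectation and variance with respect to $\eta$ are denoted
by $\EE$ and $\Var$, and $\|\cdot\|$ is the norm of $L^2(\PP)$. The scalar product
of $L^2(\RR^2)$ is $\langle\cdot,\cdot\rangle$. Under $\E_x$, the process $B$ is a
planar Brownian motion started at $x$, independent of $\eta$. Finally, $\mE$ is
the space of continuous functions $\varphi\colon\RR^2\to\RR$ with
$|\varphi(x)|\leqslant Ce^{C|x|}$ for some $C$, equipped with the
$\sigma$-algebra generated by point evaluations.

\section{The solution and its derivative}\label{sec:tools}

Fix $\m$, $\hl$ and $\ve$, and set $\eta_\ve:=p_{\ve^2}\star\eta$. The function
$u:=\hl^{-1}e^{-\m t}\,\mU_\ve$ solves
\begin{equation}\label{e:u}
\partial_tu=\frac12\Delta u-g(t)\,u^3\,,\qquad
g(t):=\frac{\hl^2e^{2\m t}}{\log\frac1\ve}\,,
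\end{equation}
with initial datum $\eta_\ve$. We will compare it with the linear solution $X$,
whose variance we call $q$:
\[
X(t,x):=P_t\eta_\ve(x)\,,\qquad
q(t):=\EE\big[X(t,x)^2\big]=\int_{\RR^2}p_{t+\ve^2}(z)^2\ud z=\frac1{4\pi(t+\ve^2)}\,.
\]

\subsection{Two standard tools}

By a solution of \eqref{e:u} we mean a continuous function on
$[0,\infty)\times\RR^2$ that solves the equation classically for $t>0$ and grows
at most exponentially in $x$, locally uniformly in $t$.

\begin{lemma}[Feynman--Kac formula]\label{lem:fk}
For every $\varphi\in\mE$, equation \eqref{e:u} has a unique solution $u^\varphi$
with initial datum $\varphi$, and it depends measurably on $\varphi$. For
$\varphi,\psi\in\mE$ and
$V:=g\cdot\big((u^\varphi)^2+u^\varphi u^\psi+(u^\psi)^2\big)\geqslant0$,
\begin{equation}\label{e:fk}
(u^\varphi-u^\psi)(t,x)
=\E_x\Big[(\varphi-\psi)(B_t)\,\exp\Big(-\int_0^tV(s,B_{t-s})\ud s\Big)\Big]\,.
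\end{equation}
In particular,
\begin{equation}\label{e:contr}
|u^\varphi-u^\psi|(t,\cdot)\leqslant P_t|\varphi-\psi|
\qquad\text{and}\qquad|u^\varphi|(t,\cdot)\leqslant P_t|\varphi|\,.
\end{equation}
\end{lemma}

The smooth stationary Gaussian field $\eta_\ve$ lies in $\mE$ almost surely,
because
$\sum_{k\in\ZZ^2}e^{-|k|}\,\EE\sup_{k+[0,1]^2}|\eta_\ve|<\infty$. Thus
$u=u^{\eta_\ve}$ is well defined. By \eqref{e:contr}, every moment of $u(t,x)$ is
bounded uniformly in $(t,x)$, for our fixed $\ve$. By uniqueness,
$\varphi\mapsto u^\varphi$ is odd and commutes with translations. Hence
$\EE[u(t,x)]=0$, and $\EE[u(t,x)^2]$ does not depend on $x$. This second moment is
continuous in $t$, by uniform integrability.

We call a measurable map $F\colon\mE\to\RR$ \emph{differentiable} if, for every
$\varphi\in\mE$, the map $h\mapsto F(\varphi+P_{\ve^2}h)$ is of class $C^1$ on
$L^2(\RR^2)$. Its gradient at $h=0$ is a function $z\mapsto D_zF(\varphi)$ in
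$L^2(\RR^2)$. Unless stated otherwise, $F$ and $DF$ are evaluated at
$\varphi=\eta_\ve$, so that $D$ is the usual Malliavin derivative. For example,
$D_zX(t,x)=p_{t+\ve^2}(x-z)$.

\begin{lemma}[Gaussian Poincar\'e inequality]\label{lem:poincare}
If $F$ is differentiable and $\|F\|<\infty$, then
\[
\Var F\leqslant\EE\big[\langle DF,DF\rangle\big]=\int_{\RR^2}\|D_zF\|^2\ud z\,.
\]
\end{lemma}

\subsection{Differentiating with respect to the noise}

For $t\geqslant0$ and a continuous path $\gamma\colon[0,t]\to\RR^2$, define
\begin{equation}\label{e:A}
A_t(\gamma):=3\int_0^tg(s)\,u(s,\gamma_{t-s})^2\ud s\;\geqslant0\,.
\end{equation}

\begin{lemma}\label{lem:der}
As functions of the initial datum, $u(t,x)$ and $A_t(\gamma)$ are differentiable,
with
\begin{align}
D_zu(t,x)&=\E_x\big[e^{-A_t(B)}\,p_{\ve^2}(B_t-z)\big]\,,\label{e:Du}\\
D_zA_t(\gamma)&=6\int_0^tg(s)\,u(s,\gamma_{t-s})\,D_zu(s,\gamma_{t-s})\ud s\,.\label{e:DA}
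\end{align}
\end{lemma}

\begin{proof}
For $h\in L^2(\RR^2)$, the function $k=P_{\ve^2}h$ is continuous and
$\sup|k|\leqslant\sqrt{q(0)\langle h,h\rangle}$. By \eqref{e:contr}, the solution
$u^{\varphi+P_{\ve^2}h}$ therefore depends continuously on $h$, uniformly in space
and time. Apply \eqref{e:fk} to the data $\varphi+\theta k$ and $\varphi$, divide
by $\theta$ and let $\theta\to0$. Along each Brownian path the integral of $V$
tends to $A_t(B)$, and the exponential is at most one. So the directional
derivative exists and equals $\E_x[e^{-A_t(B)}k(B_t)]$, which is the scalar product
of $h$ with the right-hand side of \eqref{e:Du}. Formula \eqref{e:DA} follows by
differentiating under the integral sign, since $u$ is bounded along $\gamma$ and
the difference quotients of $u$ are bounded by $\sup|k|$. Both gradients are
continuous in $h$, by dominated convergence.
\end{proof}

\begin{corollary}\label{cor:apriori}
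We have $0\leqslant D_zu(t,x)\leqslant p_{t+\ve^2}(x-z)$ and
$\|u(t,x)\|^2\leqslant q(t)$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{e:Du}, because $A_t\geqslant0$ and
$\E_x[p_{\ve^2}(B_t-z)]=p_{t+\ve^2}(x-z)$. The second follows from the first and
Lemma~\ref{lem:poincare}, because $u(t,x)$ is centered.
\end{proof}

\section{Main steps and proof of the theorem}\label{sec:proof}

\subsection{From one path to the full solution}

By stationarity, the mean of $A_t(\gamma)$ is the same for all deterministic
paths $\gamma$. We may therefore define
\begin{equation}\label{e:rho}
\rho(t):=e^{-\EE[A_t(\gamma)]}=\exp\Big(-3\int_0^tg(s)\,\|u(s,0)\|^2\ud s\Big)\,.
\end{equation}
All errors will be measured by the nondecreasing function $\kappa\geqslant0$ given
by
\begin{equation}\label{e:kappa}
\kappa(t)^2:=\frac9{2\pi}\int_0^t\frac{g(s)^2}{s+\ve^2}\ud s
=\frac{9\,\hl^4}{2\pi}\cdot\frac{I_{4\m}(t)}{(\log\frac1\ve)^2}\,.
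\end{equation}
The key estimate is the following. Its proof is given in Section~\ref{sec:conc}.

\begin{proposition}\label{prop:conc}
For every $t\geqslant0$ and every deterministic continuous path $\gamma$,
\[
\Var A_t(\gamma)\leqslant\kappa(t)^2\,.
\]
\end{proposition}

As a first consequence, $u$ is close to a deterministic multiple of $X$.

\begin{proposition}\label{prop:gauss}
For all $(t,x)\in[0,\infty)\times\RR^2$,
\[
\|u(t,x)-\rho(t)X(t,x)\|\leqslant\kappa(t)\sqrt{q(t)}\,.
\]
\end{proposition}

\begin{proof}
The map $a\mapsto e^{-a}$ is $1$-Lipschitz on $[0,\infty)$, so
Proposition~\ref{prop:conc} gives
$\|e^{-A_t(\gamma)}-\rho(t)\|\leqslant\kappa(t)$ for every path $\gamma$. Let
$F:=u(t,x)-\rho(t)X(t,x)$. By \eqref{e:Du},
\[
D_zF=\E_x\big[\big(e^{-A_t(B)}-\rho(t)\big)\,p_{\ve^2}(B_t-z)\big]\,.
\]
Since $B$ is independent of $\eta$, Minkowski's inequality yields
\[
\|D_zF\|\leqslant\E_x\big[\,\|e^{-A_t(B)}-\rho(t)\|\;p_{\ve^2}(B_t-z)\big]
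\leqslant\kappa(t)\,p_{t+\ve^2}(x-z)\,.
\]
As $F$ is centered, Lemma~\ref{lem:poincare} shows that
$\|F\|^2\leqslant\kappa(t)^2q(t)$.
\end{proof}

It remains to identify $\rho$. We abbreviate $\sigma:=\sigma_{\hl,\ve}$ and note
that \eqref{e:sigma} reads $\sigma(t)^{-2}=1+6\int_0^tg(s)q(s)\ud s$.

\begin{proposition}\label{prop:ode}
For all $t\geqslant0$ we have $|\rho(t)-\sigma(t)|\leqslant\kappa(t)$.
\end{proposition}

\begin{proof}
Fix $t$ and put $r(s):=\|u(s,0)\|/\sqrt{q(s)}$. By Proposition~\ref{prop:gauss}
and the triangle inequality,
\[
|r(s)-\rho(s)|\leqslant\kappa(s)\leqslant\kappa(t)\,,\qquad\forall\,s\in[0,t]\,.
\]
The functions $\rho$ and $\sigma$ are positive and $C^1$, they start at $1$, and
\[
\rho'=-3gq\,r^2\rho\,,\qquad\sigma'=-3gq\,\sigma^3\,.
\]
At any time in $[0,t]$ at which $\rho-\sigma>\kappa(t)$, both $r$ and $\rho$ are
larger than $\sigma$, so that $(\rho-\sigma)'\leqslant0$. At any time at which
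$\rho-\sigma<-\kappa(t)$, both lie in $[0,\sigma)$, so that
$(\rho-\sigma)'\geqslant0$. Hence $\rho-\sigma$ cannot leave
$[-\kappa(t),\kappa(t)]$ during $[0,t]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:mv}]
Propositions~\ref{prop:gauss} and~\ref{prop:ode} give
$\|u(t,x)-\sigma(t)X(t,x)\|\leqslant2\kappa(t)\sqrt{q(t)}$. Multiply by
$\hl e^{\m t}$, take squares and insert \eqref{e:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All bounds below are uniform over $\ve\in(0,\frac12)$ and $t\in[t_0,T]$. For
$c\in\RR$ and $s\in[0,T]$ we have $|e^{cs}-1|\leqslant|c|\,s\,e^{|c|T}$, and
therefore
\begin{equation}\label{e:I}
I_c(t)=2\log\tfrac1\ve+\log(t+\ve^2)+\int_0^t\frac{e^{cs}-1}{s+\ve^2}\ud s
=2\log\tfrac1\ve+O(1)\,.
\end{equation}
With $c=4\m$, Proposition~\ref{prop:mv} now shows that
$\|\mU_\ve(t,x)-\mV_\ve(t,x)\|^2=O(1/\log\frac1\ve)$. With $c=2\m$, we obtain from
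\eqref{e:sigma} that $\sigma(t)=\sigma_{\hl}+O(1/\log\frac1\ve)$. Finally,
\[
\|p_{t+\ve^2}\star\eta(x)-p_t\star\eta(x)\|^2
=\frac1{4\pi(t+\ve^2)}-\frac1{\pi(2t+\ve^2)}+\frac1{4\pi t}=O(\ve^2)\,.
\]
The last two facts give
$\|\mV_\ve(t,x)-\hl\sigma_{\hl}e^{\m t}p_t\star\eta(x)\|^2=O(1/\log\frac1\ve)$, and
the theorem follows from the triangle inequality.
\end{proof}

\begin{remark}
Since Proposition~\ref{prop:mv} is explicit, it also applies at diverging times.
Let $\m>0$ and $t_\ve:=\frac1{2\m}\log\log\frac1\ve$. For $c>0$ and
$t\geqslant1$ we have $\int_1^te^{cs}s^{-1}\ud s\leqslant C_c\,e^{ct}/t$. Together
with \eqref{e:I} at time $1$, this gives
$\kappa(t)^2+|\sigma(t)-\sigma_{\hl}|=O(1/t_\ve)$ for
$1\leqslant t\leqslant t_\ve$. So $\hl\,\sigma_{\hl}\,e^{\m t}X(t,x)$ approximates
$\mU_\ve(t,x)$ with vanishing relative error in $L^2(\PP)$, uniformly over
$t\in[1,t_\ve]$.
\end{remark}

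\section{Concentration of the potential along a path}\label{sec:conc}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Write $u_s:=u(s,\gamma_{t-s})$. The variable $A_t(\gamma)$ is square integrable,
because $u$ has bounded fourth moments. By Lemma~\ref{lem:poincare} and
\eqref{e:DA},
\begin{equation}\label{e:var}
\Var A_t(\gamma)\leqslant36\int_0^t\!\!\int_0^tg(s)\,g(s')\,
\EE\big[u_s\,u_{s'}\,\langle Du_s,Du_{s'}\rangle\big]\ud s\ud s'\,.
\end{equation}
Set $a=s+\ve^2$ and $b=s'+\ve^2$. Corollary~\ref{cor:apriori}, combined with the
Chapman--Kolmogorov identity and with the Cauchy--Schwarz inequality respectively,
gives two bounds whose right-hand sides do not involve the path:
\[
0\leqslant\langle Du_s,Du_{s'}\rangle
\leqslant p_{a+b}(\gamma_{t-s}-\gamma_{t-s'})\leqslant\frac1{2\pi(a+b)}\,,
\qquad
\EE|u_s\,u_{s'}|\leqslant\frac1{4\pi\sqrt{ab}}\,.
\]
We insert them into \eqref{e:var}. We then use
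$g(s)g(s')\leqslant\frac12\big(g(s)^2+g(s')^2\big)$ and the symmetry between $s$
and $s'$ to obtain
\[
\Var A_t(\gamma)
\leqslant\frac9{2\pi^2}\int_0^t\!\!\int_0^t\frac{g(s)\,g(s')}{\sqrt{ab}\,(a+b)}\ud s\ud s'
\leqslant\frac9{2\pi^2}\int_0^t\frac{g(s)^2}{\sqrt a}
\bigg(\int_0^\infty\frac{\mathrm{d}b}{\sqrt b\,(a+b)}\bigg)\ud s\,.
\]
The substitution $b=ay^2$ shows that the inner integral equals $\pi/\sqrt a$.
Hence the right-hand side is $\kappa(t)^2$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:fk}}

Let $u^\varphi$ and $u^\psi$ be any two solutions with data $\varphi$ and $\psi$.
Their difference $w$ solves $\partial_tw=\frac12\Delta w-Vw$. By It\^o's formula,
\[
M_\tau:=w(t-\tau,B_\tau)\,\exp\Big(-\int_{t-\tau}^tV(s,B_{t-s})\ud s\Big)
\]
is a local martingale on $[0,t)$, and it is continuous on $[0,t]$. Since
$V\geqslant0$, it is dominated by the integrable variable
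$C\exp(C\max_{[0,t]}|B|)$. Thus $M_0=\E_x[M_t]$, which is \eqref{e:fk}. This
implies uniqueness, and also \eqref{e:contr} because $u^0=0$.

For existence we use the mild formulation
\begin{equation}\label{e:mild}
u(t,\cdot)=P_t\varphi-\int_0^tg(s)\,P_{t-s}\big[u(s,\cdot)^3\big]\ud s\,,
\end{equation}
whose continuous solutions of at most exponential growth are classical for $t>0$,
by interior regularity for the heat equation. If $\varphi$ is bounded, Picard
iteration gives a bounded local solution. It is global, because \eqref{e:contr}
keeps it bounded by $\sup|\varphi|$. For general $\varphi\in\mE$, let
$\varphi_n:=(-n)\vee(\varphi\wedge n)$, so that
$|\varphi_n-\varphi|\leqslant\varphi^2/n$. By \eqref{e:contr}, the solutions
$u^{\varphi_n}$ converge locally uniformly and are dominated by $P_t|\varphi|$.
Their limit solves \eqref{e:mild} by dominated convergence.

Finally, for $t>0$ the map $\varphi\mapsto u^\varphi(t,x)$ is $1$-Lipschitz for the
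norm $\varphi\mapsto P_t|\varphi|(x)$. The space $\mE$ is separable in this norm
and its balls are measurable, so the map is measurable. \qed

\subsection{Proof of Lemma~\ref{lem:poincare}}

We use the finite-dimensional inequality \cite[Theorem~3.20]{BLM}: if $\xi$ is a
standard Gaussian vector in $\RR^n$ and $f\in C^1(\RR^n)$, then
$\Var f(\xi)\leqslant\EE|\nabla f(\xi)|^2$.

Let $(e_k)_{k\geqslant1}$ be an orthonormal basis of $L^2(\RR^2)$, let
$\xi_k:=\eta(e_k)$, and let $\mG_n$ be the completed $\sigma$-algebra generated by
$(\xi_k)_{k>n}$. Then
\[
\eta_\ve=\sum_{k\leqslant n}\xi_k\,P_{\ve^2}e_k+R_n\,,
\]
where the $\mE$-valued remainder $R_n$ is $\mG_n$-measurable, and $\mG_n$ is
independent of $\xi_1,\dots,\xi_n$. Given $R_n$, the variable $F$ is a $C^1$
function of $\xi_1,\dots,\xi_n$, with partial derivatives $\langle DF,e_k\rangle$.
Applying the finite-dimensional inequality conditionally on $\mG_n$ gives
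\[
\big\|F-\EE[F\,|\,\mG_n]\big\|^2
\leqslant\sum_{k\leqslant n}\EE\big[\langle DF,e_k\rangle^2\big]
\leqslant\EE\big[\langle DF,DF\rangle\big]\,.
\]
As $n\to\infty$, the conditional expectation converges to $\EE F$ in $L^2(\PP)$, by
backward martingale convergence and Kolmogorov's zero-one law. \qed

\begin{thebibliography}{BLM13}

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[CD25]{CD}
B.~Castillo and A.~Dunlap.
McKean--Vlasov limits of scaling-critical reaction-diffusion equations with random
initial data. arXiv:2509.06260, 2025.

\bibitem[Cha09]{Cha}
S.~Chatterjee.
Fluctuations of eigenvalues and second order Poincar\'e inequalities.
\emph{Probab. Theory Related Fields}, 143:1--40, 2009.

\bibitem[GRZ25]{GRZ}
S.~Gabriel, T.~Rosati and N.~Zygouras.
The Allen--Cahn equation with weakly critical random initial datum.
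\emph{Probab. Theory Related Fields}, 192:1373--1446, 2025. arXiv:2311.04628.

\bibitem[Gu20]{Gu}
Y.~Gu.
Gaussian fluctuations from the 2D KPZ equation.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 8:150--185, 2020.

\bibitem[HLR23]{HLR}
M.~Hairer, K.~L\^e and T.~Rosati.
The Allen--Cahn equation with generic initial datum.
\emph{Probab. Theory Related Fields}, 186:957--998, 2023.

\bibitem[PY26]{PY}
C.~Piernot and K.~Ying.
Central limit theorem for the Allen--Cahn equation with supercritical random
initial conditions. arXiv:2604.08623, 2026.

\end{thebibliography}

\end{document}
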